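\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp restriction theorems for curves and their normalizations]{Sharp restriction theorems for curves on projective surfaces and their normalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical criterion for a stable bundle of rank $r$ on a smooth complex projective surface to stay stable on an integral curve of arbitrary class, and on the normalization of that curve. The degree bound is linear in the largest multiplicity of the curve. In every rank and for every multiplicity it is optimal up to a term of size at most $1/r$. This corrects and strengthens a theorem of Kopper. In large degree, we show that the only other condition needed on the singularities is that the resolved curve have positive self-intersection.
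\end{abstract}

\maketitle

\section{Introduction}
We study when a stable bundle on a smooth complex projective surface stays stable on a given integral curve and on its normalization. For a torsion-free sheaf $E$ of rank $r$, put
\[
\Delta(E)=\frac{c_1(E)^2}{2r^2}-\frac{\ch_2(E)}{r}.
\]
The theorems of Mehta--Ramanathan \cite{MR} and Flenner \cite{Fl} concern general curves. Bogomolov \cite{Bo} found an effective bound valid for all smooth curves in $|dH|$. Langer \cite[Thm.~5.2]{La} improved it as follows, and Feyzbakhsh \cite{Fe} allowed the curve to be singular.

\begin{thm*}[Langer, Feyzbakhsh]
Let $E$ be a $\mu_H$-stable bundle of rank $r\geq2$ on a smooth polarized surface $(X,H)$. Its restriction to an integral curve $C\in|dH|$ is stable if
\[
d>2r(r-1)\Delta(E)+\frac{1}{r(r-1)H^2}.
\]
\end{thm*}

Kopper \cite[Thm.~3.3]{Ko} states the same conclusion for an integral curve of any class, provided that
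\begin{equation}\label{eq:kopper}
\frac{C^2}{2H\cdot C}>r(r-1)\Delta(E)+\frac{1}{2r(r-1)H^2}.
\end{equation}
When $C$ is not proportional to $H$, this inequality is in fact not sufficient.

\begin{remark}
On $\P^1\times\P^1$ with $H=(1,1)$, take a nonsplit extension $0\to\O(1,-1)\to E\to\O(0,1)\to0$. A line subsheaf of positive degree would split it, so $E$ is $\mu_H$-stable, and $\Delta(E)=1/2$. For a smooth curve $C$ of type $(2,6)$, Inequality \eqref{eq:kopper} reads $3/2>9/8$. Yet $E|_C$ has degree $6$ and contains a line bundle of degree $4$. The proof in \cite{Ko} compares the twisted discriminants of $E$ and $E(-C)$ and then chooses the twisting divisor anew, which loses the comparison. No such difficulty arises if $C\equiv dH$.
\end{remark}

We find the correct bound for curves of arbitrary class. We also prove stability on the normalization, which is a stronger property than stability on the singular curve. Normalizations of general curves with prescribed multiple points occur in the work of Graf \cite{Gr}, and general curves through prescribed points are treated in \cite{BK2} and \cite[Appendix~A]{La2}. Our results have no generality assumption.

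Let $C\subset X$ be an integral curve. Let $\pi:Y\to X$ be a possibly empty sequence of blowups at points of $C$ and of its strict transforms. Let $m_i$ be the multiplicities of the curve at these points, and let $m\geq1$ be an integer with $m_i\leq m$ for all $i$. Write $\tC\subset Y$ for the strict transform and $f:\tC\to X$ for the natural map, so that
\[
\tC^2=C^2-\sum m_i^2 .
\]
Resolving $C$ makes $f$ the normalization. With no blowups, $f^*E=E|_C$ and we can take $m=1$.

Write $C\equiv dH+\gamma$ with $\gamma\cdot H=0$, so that $d=H\cdot C/H^2$ and $\gamma^2\leq0$. Let $q$ be the largest value of $k(r-k)$ with $k$ coprime to $r$. Thus $q\geq r-1$ and $r^2/4-4\leq q\leq r^2/4$. Define
\[
\Lambda_m(C)=\max_{0\leq\theta\leq1/m}\Bigl(\theta d+\frac q2\theta^2\gamma^2\Bigr)=
\begin{cases}
\dfrac dm-\dfrac{q|\gamma^2|}{2m^2}&\text{if }q|\gamma^2|\leq md,\\[2ex]
\dfrac{d^2}{2q|\gamma^2|}&\text{otherwise.}
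\end{cases}
\]

\begin{thm*}[\ref{thm:main}]
Let $E$ be a $\mu_H$-stable bundle of rank $r\geq2$ on a smooth polarized surface $(X,H)$. Then $f^*E$ is stable if the following two conditions hold:
\begin{gather}
\Lambda_m(C)>r^2\Delta(E)+\frac1{rH^2},\tag{A}\label{A}\\
\tC^2\geq\frac{C^2}{2}\qquad\text{or}\qquad\tC^2\Bigl(1-\frac{\tC^2}{C^2}\Bigr)>m^2r\Delta(E).\tag{B}\label{B}
\end{gather}
\end{thm*}

Condition \eqref{A} forces $C^2>0$. For the restriction $E|_C$ itself, \eqref{B} is automatic, so \eqref{A} with $m=1$ replaces \eqref{eq:kopper}. For $C\equiv dH$, both conditions follow from the single inequality
\begin{equation}\label{eq:simple}
\min\Bigl\{\frac dm,\ \frac{r\tC^2}{m^2}\Bigr\}>r^2\Delta(E)+\frac1{rH^2}.
\end{equation}
The coefficient of $\Delta(E)$ here is $r^2$, where the earlier bounds have $2r(r-1)$.

For every $r$ and $m$ there are examples satisfying \eqref{B} in which $\Lambda_m(C)=r^2\Delta(E)$ and $f^*E$ is not stable. So only the term $1/(rH^2)$ in \eqref{A} is open to improvement. In rank two, equality cannot be allowed either in \eqref{A} or in the strict inequality of \eqref{B}. We do not know whether \eqref{B} is optimal in higher rank.

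Nori's weak Lefschetz theorem \cite{No} shows that $\pi_1(\tC)\to\pi_1(X)$ is surjective if $\tC$ is smooth and $\tC^2>0$. Irreducible unitary flat bundles then stay stable on $\tC$. One would like to replace \eqref{B} by the condition $\tC^2>0$, which does not involve $E$. Our examples show that this is impossible under \eqref{A} alone. It becomes possible if the coefficient of $\Delta(E)$ is enlarged.

\begin{thm*}[\ref{thm:nori}]
Let $E$ be a $\mu_H$-stable bundle of rank $r\geq2$. Suppose that $C\equiv dH$, that $\tC$ is smooth, and that $\tC^2>0$. Then $f^*E$ is stable if
\[
d>8m^3r^2\binom{r}{\lfloor r/2\rfloor}^{2m}\Delta(E).
\]
\end{thm*}

We make no claim that this constant is optimal, but the condition $\tC^2>0$ is: the statement fails for nodal curves of arbitrarily large degree with $\tC^2=0$.

As in \cite{Bo} and \cite{La}, we form the elementary modification along a destabilizing quotient and apply Bogomolov's inequality to its Harder--Narasimhan factors. Without blowups this gives a sum of terms $x(1-x)$ over normalized slopes (compare Du--Sun \cite[\S2]{DS}), and in rank two it is Reider's method \cite{Re}. On $Y$ the difficulty is that $\pi^*E$ need not be semistable with respect to $\tC$. We therefore filter with respect to $\pi^*C$ and use the integrality of the degrees on the exceptional curves. A summation by parts against truncated slopes bounds the resulting error by $1-1/m$ times the instability of $f^*E$, so it can be absorbed. Theorem \ref{thm:nori} follows by applying the same estimate to a tensor power and using parallel transport. For earlier uses of holonomy in restriction problems, see \cite{BK1,BK2}.

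\subsection*{Structure of this paper}
Section \ref{sec:prelim} fixes conventions and proves a form of Bogomolov's inequality on blowups. The restriction theorems, and an extension to divisors in higher dimension, are proved in Section \ref{sec:main}. Section \ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:prelim}
We work over the complex numbers and keep the notation of the introduction.

\subsection{Stable sheaves}
For a subsheaf $F$ of rank $k$ in a torsion-free sheaf $E$ of rank $r$, put
\[
\xi(F)=\frac kr\,c_1(E)-c_1(F).
\]
Let $A$ be a nef and big $\mathbb Q$-divisor on a smooth projective surface. Then $E$ is $\mu_A$-stable if $\xi(F)\cdot A>0$ whenever $0<k<r$, and $\mu_A$-semistable if the weak inequalities hold. As in the ample case, the numbers $\xi(F)\cdot A$ are bounded below and Harder--Narasimhan filtrations exist. Bogomolov's inequality says that $\Delta(E)\geq0$ if $E$ is $\mu_A$-semistable; see \cite{La} or \cite[Thm.~7.3.3]{HL}.

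For a $\mathbb Q$-divisor $D$, let $\ch^D=\exp(-D)\ch$. A torsion-free sheaf $V$ of rank $n$ satisfies
\begin{equation}\label{eq:ch2}
2\ch_2^D(V)=\frac{\ch_1^D(V)^2}{n}-2n\Delta(V).
\end{equation}
On an integral curve, a sheaf $Q$ of rank $\rho$ has degree $\chi(Q)-\rho\chi(\O)$. A sheaf $Q$ on $\tC$, viewed on $Y$, has Chern character $(0,\rho\tC,\deg Q-\rho\tC^2/2)$ by \cite[Lemma~2.2]{Ko}.

Now let $E$ be a bundle of rank $r$ on $X$. For a subsheaf $S\subset f^*E$ of rank $0<k<r$, put
\[
s(S)=\frac kr\deg f^*E-\deg S,\qquad I(f^*E)=\max\bigl\{0,\ \max_S(-s(S))\bigr\}.
\]
If $f^*E$ is not stable, then some saturated $S$ has $s(S)=-I(f^*E)$. A saturated subsheaf $F\subset\pi^*E$ is locally free and $F|_{\tC}$ injects into $f^*E$. Hence
\begin{equation}\label{eq:I}
\xi(F)\cdot\tC\geq-I(f^*E).
\end{equation}

\subsection{Bogomolov's inequality on blowups}
Let $e_i$ be the total transforms on $Y$ of the exceptional curves. Then $e_i\cdot e_j=-\delta_{ij}$ and $\tC=\pi^*C-\sum m_ie_i$. Write $\{y\}$ for the fractional part of a real number $y$, and $\|y\|$ for its distance to $\mathbb Z$. Comparisons like the following one are well known; see for instance \cite[\S2]{Bu}.

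\begin{lemma}\label{lem:blowup}
Let $A$ be nef and big on $X$. Let $V$ be a $\mu_{\pi^*A}$-semistable torsion-free sheaf of rank $n$ on $Y$, with $c_1(V)/n=\pi^*\alpha+\sum y_ie_i$. Then
\[
2\Delta(V)\geq\sum_i\{y_i\}(1-\{y_i\}).
\]
\end{lemma}
\begin{proof}
We induct on the number of blowups, starting from Bogomolov's inequality. Let $p:Y\to Y'$ be the last blowup, $e$ its exceptional curve and $y$ the coefficient of $e$. Twisting by a multiple of $e$, we may assume $0\leq y<1$. The sheaf $p_*V$ is torsion-free. It is semistable for the pullback of $A$, since it agrees with $V$ away from $e$. As $K_Y=p^*K_{Y'}+e$, Riemann--Roch gives
\[
\frac{\chi(V)-\chi(p_*V)}{n}=\frac{y(1-y)}2-\Delta(V)+\Delta(p_*V).
\]
The left side equals $-h^0(R^1p_*V)/n\leq0$, and the induction hypothesis applies to $p_*V$.
\end{proof}

Put $\psi(y)=y^2+\{y\}(1-\{y\})$, the piecewise linear interpolation of $y^2$ at the integers. For real $t$, the function $\psi(y)-2ty+t^2$ interpolates $(y-t)^2$ in the same way. Therefore
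\begin{equation}\label{eq:psi}
\psi(y)\geq2ty-t^2+\|t\|^2\qquad\text{for all real }y,t.
\end{equation}

\section{Stable pullbacks on smooth surfaces}\label{sec:main}
Until Theorem \ref{thm:main} we assume $\tC^2>0$. In particular $C$ is nef and big. For $x\in[0,1]$, let $\phi(x)$ be the point of $[\frac1{2m},1-\frac1{2m}]$ nearest to $x$, and put
\[
h(x)=\phi(x)^2\,\tC^2+\sum_i\|m_i\phi(x)\|^2-(x-\phi(x))^2C^2 .
\]

\begin{lemma}\label{lem:h}
The function $h$ is nonnegative. More precisely:
\begin{enumerate}
\item If $x\leq\frac1{2m}$ or $m=1$, then $h(x)=x(\frac1m-x)C^2$.
\item If $x\geq\frac1{2m}$ and $m\geq2$, then $m^2h(x)\geq\tC^2(1-\tC^2/C^2)$. If also $\tC^2\geq C^2/2$, then $m^2h(x)\geq C^2/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $T=\tC^2$ and $M=\sum m_i^2$, so that $T+M=C^2$. In case (1) we have $\phi(x)=\frac1{2m}$ and $\sum\|m_i\phi(x)\|^2=M/4m^2$, and the formula follows.

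For (2), suppose first that $x\leq\frac1m$. Then $\phi(x)=x$, and both $m_ix$ and $1-m_ix$ are at least $m_i(\frac1m-x)$. So
\[
h(x)\geq x^2T+\bigl(\tfrac1m-x\bigr)^2M.
\]
By Cauchy--Schwarz the right side is at least $TM/(m^2C^2)$. If $T\geq M$, it is at least $\frac12C^2(x^2+(\frac1m-x)^2)\geq C^2/4m^2$, because $x\geq\frac1m-x$.

For $x\geq\frac1m$ it suffices to show $h(x)\geq T/m^2$. If $x\leq1-\frac1{2m}$, then $h(x)\geq x^2T\geq T/m^2$. Otherwise
\[
h(x)\geq\Bigl(1-\frac1{2m}\Bigr)^2T+\frac{M-C^2}{4m^2}=\Bigl(1-\frac1m\Bigr)T\geq\frac T{m^2}.\qedhere
\]
\end{proof}

Let $E$ be a $\mu_C$-semistable bundle of rank $r\geq2$ on $X$. Then $\pi^*E$ is $\mu_{\pi^*C}$-semistable. Let $S\subset f^*E$ be saturated of rank $0<k<r$, with quotient $Q$ of rank $\rho=r-k$. Define $G$ on $Y$ by
\[
0\to G\to\pi^*E\to Q\to0 .
\]
With $D=\pi^*c_1(E)/r$, we have
\begin{equation}\label{eq:chG}
\ch^D(G)=\Bigl(r,\ -\rho\tC,\ -r\Delta(E)-s(S)+\frac\rho2\tC^2\Bigr).
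\end{equation}
Take the Harder--Narasimhan filtration of $G$ with respect to $\pi^*C$. List the classes $-\ch_1^D/\rk$ of its factors in order as $\zeta_1,\dots,\zeta_r$, repeating each as often as the rank of the factor. Write
\[
\zeta_j=\pi^*(x_jC+w_j)-\sum_iy_{ij}e_i,\qquad w_j\cdot C=0 .
\]
Since $\sum\zeta_j=\rho\tC$, we have $\sum x_j=\rho$ and $\sum w_j=0$. The first factor is a subsheaf of $\pi^*E$, and the last receives a nonzero map from $\pi^*E(-\tC)$. Semistability thus gives
\[
0\leq x_1\leq\dots\leq x_r\leq1 .
\]
Put $z_j=x_j$ for $j\leq k$ and $z_j=1-x_j$ for $j>k$. The next estimate is the main step of the paper. Note that $-w_j^2\geq0$ by the Hodge index theorem.

\begin{prop}\label{prop:key}
In this situation,
\[
\frac12\sum_{j=1}^r\bigl(h(z_j)-w_j^2\bigr)\leq r\Delta(E)+s(S)+\Bigl(1-\frac1m\Bigr)I(f^*E).
\]
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:blowup} and \eqref{eq:ch2} to each factor, and compare the sum with \eqref{eq:chG}. This gives
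\begin{equation}\label{eq:sum}
2r\Delta(E)+2s(S)\geq\rho\tC^2+\sum_j\Bigl(\sum_i\psi(y_{ij})-x_j^2C^2-w_j^2\Bigr).
\end{equation}
Put $\phi_j=\phi(x_j)$. Since $\sum_im_iy_{ij}=x_jC^2-\zeta_j\cdot\tC$, Inequality \eqref{eq:psi} with $t=m_i\phi_j$ yields
\[
\sum_i\psi(y_{ij})-x_j^2C^2\geq\phi_j^2\tC^2+\sum_i\|m_i\phi_j\|^2-(x_j-\phi_j)^2C^2-2\phi_j\,\zeta_j\cdot\tC .
\]
Let $\epsilon_j=0$ for $j\leq k$ and $\epsilon_j=1$ for $j>k$, so that $\sum\epsilon_j^2=\rho$. Because $\phi(1-x)=1-\phi(x)$, we have
\[
h(z_j)=(\phi_j-\epsilon_j)^2\tC^2+\sum_i\|m_i\phi_j\|^2-(x_j-\phi_j)^2C^2 .
\]
Put $b_p=\sum_{j\leq p}(\zeta_j\cdot\tC-\epsilon_j\tC^2)$, so that $b_0=b_r=0$. Substituting in \eqref{eq:sum} and summing by parts, we obtain
\begin{align*}
2r\Delta(E)+2s(S)&\geq\sum_j\bigl(h(z_j)-w_j^2\bigr)-2\sum_j\phi_j(b_j-b_{j-1})\\
&=\sum_j\bigl(h(z_j)-w_j^2\bigr)+2\sum_{p=1}^{r-1}(\phi_{p+1}-\phi_p)\,b_p .
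\end{align*}
The differences $\phi_{p+1}-\phi_p$ are nonnegative and add up to at most $1-1/m$. It remains to show that $b_p\geq-I(f^*E)$ whenever $\phi_{p+1}>\phi_p$.

For such $p$ the filtration has a term $G'$ of rank $p$. Let $F$ be its saturation in $\pi^*E$. Then $G'=F\cap G$, so $F/G'$ is the image of $F|_{\tC}$ in $Q$. Its rank $t$ on $\tC$ is at least $\max\{0,p-k\}=\sum_{j\leq p}\epsilon_j$. We have $\sum_{j\leq p}\zeta_j=\xi(G')=\xi(F)+t\tC$. Since $\tC^2>0$, it follows that $b_p\geq\xi(F)\cdot\tC$, and \eqref{eq:I} finishes the proof.
\end{proof}

\begin{cor}\label{cor:I}
If $E$ is a $\mu_C$-semistable bundle of rank $r\geq2$ and $\tC^2>0$, then $I(f^*E)\leq mr\Delta(E)$.
\end{cor}
\begin{proof}
We may assume that $f^*E$ is not stable. Choose $S$ with $s(S)=-I(f^*E)$. The left side in Proposition \ref{prop:key} is nonnegative, and the right side is $r\Delta(E)-I(f^*E)/m$.
\end{proof}

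We next show that a failure of stability on $\tC$ is detected by a subsheaf on $X$. No polarization other than $C$ is involved.

\begin{prop}\label{prop:reider}
Let $E$ be a $\mu_C$-semistable bundle of rank $r\geq2$. Assume \eqref{B} and $C^2>4m^2r\Delta(E)$. If $f^*E$ is not stable, there is a subsheaf $F\subset E$ of rank $0<k<r$ such that $\xi(F)=PC+w$, with $w\cdot C=0$, $0\leq P<\frac1{2m}$, and
\[
P\Bigl(\frac1m-P\Bigr)C^2-\frac{r}{2k(r-k)}\,w^2\leq r\Delta(E).
\]
\end{prop}
\begin{proof}
Choose a saturated $S$ with $s(S)=-I(f^*E)$. Proposition \ref{prop:key} gives
\begin{equation}\label{eq:2c}
\sum_j\bigl(h(z_j)-w_j^2\bigr)\leq2r\Delta(E).
\end{equation}
As $\sum x_j=r-k$, the sums $\sum_{j\leq k}z_j$ and $\sum_{j>k}z_j$ have a common value $P\geq0$. We claim that $P<\frac1{2m}$.

If $m=1$, then
\begin{equation}\label{eq:P}
\sum_jz_j(1-z_j)\geq P(1-x_k)+Px_{k+1}\geq P,
\end{equation}
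and so $PC^2\leq2r\Delta(E)<C^2/2$. Suppose $m\geq2$. Over one of the ranges $j\leq k$ and $j>k$, the sum of the $h(z_j)$ is at most $r\Delta(E)$. By Lemma \ref{lem:h}(2) and our hypotheses, $z_j<\frac1{2m}$ throughout this range. Hence $h(z_j)\geq z_jC^2/2m$ there, and $PC^2/2m\leq r\Delta(E)<C^2/4m^2$. The claim follows.

Now every $z_j$ is at most $P$, so $x_k<\frac12<x_{k+1}$ and the filtration has a term $G'$ of rank $k$. The subsheaf $F=\pi_*G'$ of $E$ has $\xi(F)=PC+w$, where $w=\sum_{j\leq k}w_j=-\sum_{j>k}w_j$. Lemma \ref{lem:h}(1) and Cauchy--Schwarz on $C^\perp$ give
\[
\sum_jh(z_j)\geq2P\Bigl(\frac1m-P\Bigr)C^2,\qquad-\sum_jw_j^2\geq-\Bigl(\frac1k+\frac1{r-k}\Bigr)w^2 .
\]
Insert these in \eqref{eq:2c}.
\end{proof}

\begin{thm}\label{thm:main}
Let $E$ be a $\mu_H$-stable bundle of rank $r\geq2$ on a smooth polarized surface $(X,H)$, and let $C\subset X$ be an integral curve. If \eqref{A} and \eqref{B} hold, then $f^*E$ is stable.
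\end{thm}
\begin{proof}
Put $\kappa=r/2q$, so that $0<\kappa\leq1$. By \eqref{A} there is $\theta\in(0,1/m]$ with
\begin{equation}\label{eq:theta}
0\leq r\Delta(E)<\frac{\theta d}r-\frac1{r^2H^2}+\frac{\theta^2\gamma^2}{4\kappa}.
\end{equation}
Since $\theta d/r\leq\theta^2d^2H^2/4+1/(r^2H^2)$, the right side is at most $\theta^2C^2/4$. Thus $C^2>4m^2r\Delta(E)\geq0$, and then \eqref{B} gives $\tC^2>0$.

If $F\subset E$ has rank $0<k<r$, then $n=r\,\xi(F)\cdot H$ is a positive integer divisible by $\gcd(k,r)$. We have
\begin{equation}\label{eq:n}
\frac{rn^2}{2k(r-k)}\geq\kappa .
\end{equation}
For $n=1$ this follows from the definition of $q$. For $n\geq2$ it holds because $q\geq\max\{r-1,r^2/4-4\}\geq r^2/16$.

Suppose that $f^*E$ is not stable. We will find a class $\xi$ with
\begin{equation}\label{eq:xi}
\xi\cdot H=\frac1r,\qquad r\Delta(E)\geq\theta\,\xi\cdot C-\kappa\xi^2-\frac{1-\kappa}{r^2H^2}.
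\end{equation}

Assume first that $E$ is not $\mu_C$-semistable. Consider the ratios $(\xi(F)\cdot C)/(\xi(F)\cdot H)$ for saturated $F$ of rank $0<k<r$. After multiplication by $r$, the numerators are integers bounded below and the denominators are positive integers. So the ratios have a minimum $-\lambda<0$, attained by some $F$. For $A=C+\lambda H$, the sheaves $E$, $F$ and $E/F$ are $\mu_A$-semistable of the same slope. Bogomolov's inequality for $F$ and $E/F$ gives
\[
r\Delta(E)\geq-\frac r{2k(r-k)}\,\xi(F)^2,
\]
and $\xi(F)^2\leq0$ because $\xi(F)\cdot A=0$. By \eqref{eq:n}, the class $\xi=\xi(F)/n$ satisfies $r\Delta(E)\geq-\kappa\xi^2$. As $\xi\cdot C<0$, we get \eqref{eq:xi}.

Assume now that $E$ is $\mu_C$-semistable, and take $F$ from Proposition \ref{prop:reider}. Write $\xi=\xi(F)/n=P'C+w'$ with $w'\cdot C=0$. The function $x(\frac1m-x)$ increases on $[0,\frac1{2m}]$, so \eqref{eq:n} gives
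\[
r\Delta(E)\geq P'\Bigl(\frac1m-P'\Bigr)C^2-\kappa w'^2=\frac{\xi\cdot C}m-\kappa\xi^2-(1-\kappa)P'^2C^2 .
\]
If $P'>1/(rH\cdot C)$, replace $\xi$ by $C/(rH\cdot C)$. This preserves both the inequality and the equation $\xi\cdot H=1/r$. We may thus assume $0\leq P'\leq1/(rH\cdot C)$. The Hodge index theorem then gives $P'^2C^2\leq1/(r^2H^2)$. Since $\xi\cdot C\geq0$ and $\theta\leq1/m$, we again get \eqref{eq:xi}.

Finally, write $\xi=H/(rH^2)+v$ with $v\cdot H=0$. Then \eqref{eq:xi} becomes
\[
r\Delta(E)\geq\frac{\theta d}r-\frac1{r^2H^2}+\frac{\theta^2\gamma^2}{4\kappa}-\kappa\Bigl(v-\frac{\theta\gamma}{2\kappa}\Bigr)^2 .
\]
The last square is nonpositive, and this contradicts \eqref{eq:theta}.
\end{proof}

\begin{cor}
If $E$ is a $\mu_H$-stable bundle of rank $r\geq2$, $C\equiv dH$, and \eqref{eq:simple} holds, then $f^*E$ is stable.
\end{cor}
\begin{proof}
Condition \eqref{A} is clear. The number $T_0=m^2(r\Delta(E)+1/(r^2H^2))$ is less than both $\tC^2$ and $md/r$. The second bound gives $T_0(1-T_0/C^2)>m^2r\Delta(E)$. Since $T(1-T/C^2)$ increases for $T\leq C^2/2$, the first bound now gives \eqref{B}.
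\end{proof}

\subsection{Curves of large degree}
We use two facts about a $\mu_H$-stable bundle $E$. It carries a Hermite--Einstein metric \cite{Do}, and hence so do its exterior and tensor powers. A Hermite--Einstein bundle is semistable, and any saturated subsheaf of the same slope is a parallel subbundle \cite[Ch.~V, \S8]{Kb}.

\begin{thm}\label{thm:nori}
Let $E$ be a $\mu_H$-stable bundle of rank $r\geq2$. Suppose that $C\equiv dH$, that $\tC$ is smooth, and that $\tC^2>0$. Then $f^*E$ is stable if $d>8m^3r^2\binom{r}{\lfloor r/2\rfloor}^{2m}\Delta(E)$.
\end{thm}
\begin{proof}
Suppose that $f^*E$ has a quotient bundle $Q_0$ of rank $0<\rho<r$ whose slope is at most that of $f^*E$. Put $W=(\bigwedge^\rho E)^{\otimes2m}$ and $R=\rk W=\binom r\rho^{2m}$. Then
\[
\Delta(W)=2m\,\frac{\rho(r-\rho)}{r-1}\,\Delta(E)\leq mr\Delta(E).
\]
The line bundle $Q=(\det Q_0)^{\otimes2m}$ is a quotient of $f^*W$, and its kernel $S$ has $s(S)\leq0$. Apply Proposition \ref{prop:key} and Corollary \ref{cor:I} to $W$ and $S$. We get numbers $0\leq x_1\leq\dots\leq x_R$ with sum $1$ such that
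\begin{equation}\label{eq:W}
\sum_{j<R}h(x_j)\leq2mR\Delta(W)\leq2m^2rR\Delta(E)<\frac d{4mr}.
\end{equation}

We claim that at most $2m$ of the $x_j$ are nonzero. If not, the smallest nonzero value $x$ is less than $\frac1{2m}$. Let $n$ be the rank of the corresponding factor. Since $c_1(W)/R=2m\rho\,c_1(E)/r$, the positive number $nx\,C\cdot H$ lies in $\frac1r\mathbb Z$. Hence $nxC^2\geq d/r$. If $x_R=x$, then $n>2m$. So in any case at least $n/2$ indices $j<R$ have $x_j=x$. By Lemma \ref{lem:h}(1) they contribute at least $nxC^2/4m\geq d/(4mr)$ to \eqref{eq:W}, a contradiction.

As $R>2m$, the first term of the filtration has $x_1=0$ and corank at most $2m$. Its direct image is a subsheaf of $W$ of the same slope. The saturation $W'$ of this subsheaf agrees with it outside a finite set and is a parallel subbundle. The map $f^*W'\to Q$ vanishes generically, hence everywhere.

The fibers of $Q_0$ give a lift of $f$ to the Grassmann bundle of rank $\rho$ quotients of $E$. Let $\Sigma$ be the set of all parallel transports of points of this lift along paths in $X$. A point of $\Sigma$ over $p\in X$ has a Pl\"ucker functional $\ell$ on $\bigwedge^\rho E_p$, and $\ell^{\otimes2m}$ annihilates $W'_p$ because $W'$ is parallel. The annihilator of $W'_p$ has dimension at most $2m$. On the other hand, the $2m$-th tensor powers of $2m+1$ pairwise nonproportional vectors are linearly independent. So each fiber of $\Sigma\to X$ has at most $2m$ points. Radial parallel transport trivializes $\Sigma$ over coordinate balls, so $\Sigma\to X$ is a finite covering space.

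Since $\tC$ is smooth and $\tC^2>0$, the map $\pi_1(\tC)\to\pi_1(Y)=\pi_1(X)$ is surjective \cite{No}. The component of $\Sigma$ containing the lift of $f$ therefore has degree one. It defines a parallel subbundle of $E$ of rank $r-\rho$. This is a holomorphic direct summand, which contradicts the stability of $E$.
\end{proof}

\subsection{Divisors in higher dimension}
In this subsection $(X,H)$ is a smooth polarized variety of dimension $n\geq3$, and $\Delta(E)$ is computed against $H^{n-2}$. Let $Z\equiv dH$ be a prime divisor. Along each $(n-2)$-dimensional component $\Gamma$ of its singular locus, the general transversal slice of $Z$ is a plane curve singularity. Let $m_{\Gamma,i}$ be the multiplicities at the points blown up in its minimal resolution. Let $m\geq1$ be an integer bounding them all, and put $M=\sum_{\Gamma,i}m_{\Gamma,i}^2\,\Gamma\cdot H^{n-2}$.

\begin{cor}
Let $E$ be a $\mu_H$-stable bundle of rank $r\geq2$. Suppose that $d/m>r^2\Delta(E)+1/(rH^n)$, and that either $M\leq d^2H^n/2$ or $M(1-M/(d^2H^n))>m^2r\Delta(E)$. Then the pullback of $E$ to the normalization of $Z$ is slope stable for the pullback of $H$.
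\end{cor}
\begin{proof}
Let $\sigma(E)$ be the minimum of $\xi(F)\cdot H^{n-1}/H^n$ over subsheaves of rank strictly between $0$ and $r$. We first show that if $0<\sigma<\sigma(E)$, then $\sigma(E|_{X_1})>\sigma$ for smooth $X_1\in|aH|$ and $a\gg0$.

If not, take a saturated $S\subset E|_{X_1}$ of rank $0<k<r$ with $\xi(S)\cdot H^{n-2}\leq\sigma aH^n$, and let $G=\ker(E\to E|_{X_1}/S)$. Write the Harder--Narasimhan slopes of $G$, repeated according to rank, as $c_1(E)\cdot H^{n-1}/r-x_jaH^n$. As before, $0\leq x_1\leq\dots\leq x_r\leq1$ and $\sum x_j=r-k$. Bogomolov's inequality \cite[Thm.~7.3.1]{HL} and the Hodge index theorem give
\[
a^2H^n\sum_jx_j(1-x_j)\leq2r\Delta(E)+2\sigma aH^n .
\]
By \eqref{eq:P}, the number $P=\sum_{j\leq k}x_j$ is $O(1/a)$. For large $a$ the filtration thus has a term of rank $k$, so $aP\geq\sigma(E)$. Moreover $\sum x_j(1-x_j)\geq2P(1-P)$. Hence $\sigma(E)(1-P)\leq\sigma+O(1/a)$, which is impossible for $a\gg0$.

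Put $g(x)=x(\frac1m-x)d^2H^n$. By hypothesis, $g(\sigma/d)>r\Delta(E)$ for some $0<\sigma<1/(rH^n)\leq\sigma(E)$. Iterating the first step, we get $\sigma(E|_{X'})>\sigma$ on a general complete intersection surface $X'$ of suitable class $NH^{n-2}$. The curve $C=Z\cap X'$ is integral. We have $C^2=Nd^2H^n$ and $\Delta(E|_{X'})=N\Delta(E)$, and the minimal resolution of $C$ has $\sum m_i^2=NM$. So \eqref{B} holds. Also $C^2>4m^2r\Delta(E|_{X'})$, since $g\leq d^2H^n/4m^2$.

If $f^*E$ were not stable, Proposition \ref{prop:reider} would give a number $P$ with $\sigma/d<P<\frac1{2m}$ and $g(P)\leq r\Delta(E)$. This is impossible, as $g$ increases on $[0,\frac1{2m}]$. By Bertini's theorem, $\tC$ is the preimage of $X'$ in the normalization of $Z$. A destabilizing subsheaf there would restrict to one on $\tC$ for general $X'$, so none exists.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Curves on ruled surfaces}
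We first treat condition \eqref{A}, in both cases of the formula for $\Lambda_m$. Let $X=B\times\P^1$ with $B$ an elliptic curve. Let $\alpha$ and $\beta$ be fibers of the projections to $B$ and to $\P^1$, and put $H=\alpha+\beta$.

\begin{prop}
Let $r\geq2$, $m\geq1$, $j\geq0$ and $N\geq0$ be integers. There is a $\mu_H$-stable bundle $E$ of rank $r$ on $X$ with $r^2\Delta(E)=rN+j(qj+1)$ and the following properties.
\begin{enumerate}
\item If $N\geq2$, there is an integral curve $C$ with $\gamma^2=-2m^2j^2$ and $\Lambda_m(C)=r^2\Delta(E)$, resolved by blowing up $N$ points of multiplicity $m$, such that \eqref{B} holds and $f^*E$ is not stable.
\item If $N=0$ and $j\geq1$, there are smooth curves $C$ of arbitrarily large degree with $\Lambda_m(C)=r^2\Delta(E)+1/4q$ such that $E|_C$ is not stable. For $r=2$ this is equality in \eqref{A}.
\end{enumerate}
\end{prop}
\begin{proof}
Write $q=k\rho$ with $k+\rho=r$ and $k,\rho$ coprime. By \cite{At} there are stable bundles $V,V'$ on $B$ of ranks $k,\rho$ with $k\deg V'-\rho\deg V=1$. Let $F$ be the pullback of $V$ twisted by $j(\beta-\alpha)$, and let $F'$ be the pullback of $V'$. Both are stable on the fibers of one projection and semistable on those of the other, hence $\mu_H$-stable. The class
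\[
\eta=kc_1(F')-\rho c_1(F)=\alpha+qj(\alpha-\beta)
\]
has $\eta\cdot H=1$ and $\eta^2=-2qj(qj+1)$.

Let $Z$ consist of $N$ points on the fiber $\alpha$, and let $F'_Z$ be the kernel of a surjection $F'\to\O_Z$. The K\"unneth formula gives $H^2(F'^\vee\otimes F)=0$ and $H^1(F'^\vee\otimes F)\neq0$. So $\Ext^1(F'_Z,F)$ is nonzero and surjects onto the sum of the local extension groups at the points of $Z$. A general extension
\[
0\to F\to E\to F'_Z\to0
\]
is therefore nonsplit and locally free. It has $\xi(F)=\eta/r$ and $r^2\Delta(E)=rN-\eta^2/2q=rN+j(qj+1)$.

Suppose that $A\subset E$ is saturated, with $0<\rk A<r$ and $\mu_H(A)\geq\mu_H(E)$. Since $\eta\cdot H=1$, the (rank, degree) vectors $v,v'$ of $F,F'$ form a basis of $\mathbb Z^2$. Write the vector of $A$ as $uv+u'v'$. The inequalities $\mu_H(E)\leq\mu_H(A)\leq\mu_H(F')$ say that $u'\geq u\geq0$, and $\rk A<r$ forces $u=0$. So $\mu_H(A)=\mu_H(F')$, and the bundle $A$ maps isomorphically to $F'$. Then $Z$ is empty and the extension splits, a contradiction. Hence $E$ is stable.

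(1) Put $d_0=rN+j(2qj+1)$ and $L=d_0H+j(\alpha-\beta)$. Both $L-\alpha$ and $L-N\beta$ are basepoint free, so $I_Z(L)$ is globally generated. On the blowup of $Z$, a general member $\tC$ of $|m(\pi^*L-\sum e_i)|$ is smooth and irreducible. Its image $C$ satisfies \eqref{B}, since $L^2\geq2N$. We compute $\Lambda_m(C)=d_0-qj^2=r^2\Delta(E)$. The image of $f^*E\to f^*F'$ has colength $mN$, so the kernel $S$ has $s(S)=\eta\cdot C/r-mN=0$.

(2) Take a smooth curve $C$ of class $t((2qj+1)H+\alpha-\beta)$ with $t\gg0$. Then $\eta\cdot C=0$, so $F|_C$ has the same slope as $E|_C$. Here $\Lambda_m(C)=(2qj+1)^2/4q=r^2\Delta(E)+1/4q$.
\end{proof}

\begin{example}
Theorem \ref{thm:nori} fails when $\tC^2=0$. Let $B$ now have genus two, and let $p:X'\to X=B\times\P^1$ be induced by a connected \'etale double cover $B'\to B$, with involution $\iota$. Let $L$ be the pullback of a degree zero line bundle on $B'$ that is not $\iota$-invariant. Then $E=p_*L$ is pulled back from a stable bundle on $B$, so it is $\mu_H$-stable with $\Delta(E)=0$. For $a\gg0$, a general $C'\in|ap^*H|$ is the normalization of a curve $C\equiv2aH$ with $\frac12C'\cdot\iota C'=a^2H^2$ nodes. Thus $\tC^2=0$, while $f^*E=(L\oplus\iota^*L)|_{C'}$ is not stable.
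\end{example}

\subsection{Plane curves}
In the remaining examples \eqref{A} holds and $\tC^2>0$, but $f^*E$ is not stable.

\begin{example}
Let $Z\subset\P^2$ consist of seven general points. No conic contains six of them, so the Serre construction gives a bundle
\[
0\to\O(-3)\to E\to I_Z(2)\to0 .
\]
It has $c_1=-1$ and no sections, so it is stable, and $\Delta(E)=3/8$. The blowup of $Z$ is a del Pezzo surface of degree two. On it, the class
\[
L=14\pi^*H-5\sum e_i=-2K_Y+\Bigl(8\pi^*H-3\sum e_i\Bigr)
\]
is ample and basepoint free, the last summand being the image of $\pi^*H$ under the Geiser involution. For $j\geq1$, take a smooth $\tC\in|jL|$. Then $d=14j$ and $m=5j$, and \eqref{A} reads $14/5>2$. We have $\tC^2=21j^2$ and
\[
\tC^2\Bigl(1-\frac{\tC^2}{C^2}\Bigr)=\frac{75}4j^2=m^2r\Delta(E).
\]
The quotient $\O_{\tC}(2\pi^*H-\sum e_i)$ of $f^*E$ has degree $-7j$, which is the slope of $f^*E$. So equality cannot be allowed in \eqref{B}.
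\end{example}

\begin{example}
Condition \eqref{B} is also sharp for nodal curves and large discriminant. Let $p:\P^1\times\P^1\to\P^2$ be the double cover branched along a conic, and let $k\geq3$ be odd. The Schwarzenberger bundle $E=p_*\O(k,0)$ is stable, with $c_1=k-1$ and $c_2=\binom k2$ \cite{Sc}. Thus $\Delta(E)=(k^2-1)/8$.

A general curve of type $(a,b)$ with $a,b\geq3$ is the normalization of a nodal plane curve of degree $d=a+b$. The genus formula gives $\tC^2=2d-(a-b)^2$. Take $a=(k+1)^2/2$ and $b=(k^2-1)/2$. The quotient $\O(k,0)$ of $p^*E$ has degree $kb=(k-1)d/2$ on this curve, so $f^*E$ is not stable. Condition \eqref{A} with $m=2$ reads $d>k^2$, and it holds because $d=k(k+1)$. Finally,
\[
\tC^2=k^2-1=m^2r\Delta(E),
\]
whereas the next integer value, $\tC^2=k^2$, would satisfy \eqref{B}.
\end{example}

\end{document}
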